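\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\z}{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\mathfrak G}
\newcommand{\Bal}{\mathcal Z}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{Gap labels for Lee--Yang zeros beyond dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gap labelling theorem for the Lee--Yang zeros of aperiodic Ising ferromagnets in dimensions greater than one. On a self-similar tiling of the plane, such as the Penrose tiling, the integrated density of zeros in every gap is an integer combination of patch frequencies. For quasi-periodic couplings on $\Z^d$, it is an integer combination of the minors of the frequency matrix. Such results were known for chains \cite{DEF}, where the zeros are the eigenvalues of a unitary band matrix.
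\end{abstract}

\maketitle

\section{Introduction}

Let $\La$ be a simple graph of bounded degree whose edges carry weights $t_e=e^{-2\beta J_e}\in(0,1]$, where $\beta$ is the inverse temperature and $J_e\geq0$ are the couplings. We call such a weighted graph a ferromagnet. If $\La$ is finite, its Ising partition function equals, up to a nonvanishing factor,
\begin{equation}\label{eq:Z}
Z_\La(z)=\sum_{S\subset\La}z^{|S|}\prod_{e\in\partial S}t_e,
\end{equation}
where $z$ is the fugacity and $\partial S$ is the set of edges with exactly one end in the vertex set $S$. By the theorem of Lee and Yang \cite{LY}, the zeros of $Z_\La$ lie on the unit circle $\T$, which we identify with $(-\pi,\pi]$. Let $\nu_\La$ be their counting measure.

For the infinite ferromagnets considered below, the normalized counting measures of large balls converge to a probability measure $\mu$. The integrated density of zeros is
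\[
N(\theta)=\tfrac12\,\mu([-\theta,\theta]),\qquad 0<\theta<\pi.
\]
An open interval $I\subset(0,\pi)$ with $\mu(I)=0$ is called a gap, and the value of $N$ on $I$ is its label.

Baake, Grimm, and Pisani \cite{BGP} observed numerically that the labels of the Fibonacci Ising chain are the numbers prescribed by the gap labelling theorem for Schr\"odinger operators, and they pointed out that a proof was missing. The Cantor structure of these zeros was established in \cite{Yessen}. Damanik, Embree, and Fillman \cite{DEF} proved gap labelling for ergodic chains by relating the Ising transfer matrices to CMV matrices. In particular, if $t_{\{x,x+1\}}$ is a continuous function of $\omega+x\alpha\in\R^n/\Z^n$, then the labels lie in
\begin{equation}\label{eq:1d}
\Z+\Z\alpha_1+\dots+\Z\alpha_n.
\end{equation}

For Schr\"odinger operators, gap labelling extends to higher dimensions, because a label is the trace of a spectral projection and is therefore constrained by $K$-theory (see \cite{Bellissard,BBG,Elliott,vanElst}). For the Ising model in dimension $d\geq2$, no covariant operator with density of states $\mu$ is known, and the transfer matrix of a strip has a size exponential in the width. To our knowledge, it has remained open whether the zeros of aperiodic ferromagnets obey a gap labelling theorem in any such dimension.

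We show (see Theorem \ref{thm:main}) that they do for two basic classes of aperiodic media. For a self-similar tiling of the plane, every label belongs to the group generated by the frequencies of finite patches. For quasi-periodic couplings on $\Z^d$, with $d$ arbitrary, the group \eqref{eq:1d} is replaced by the group generated by all minors of the frequency matrix. The groups do not depend on the temperature or on the values of the couplings. The first one cannot be reduced, and minors of order $d$ do occur in the second (see Remarks \ref{rem:1} and \ref{rem:2}).

The proof uses no operator. The Herglotz representation of the local magnetizations splits $\nu_\La$ into probability measures attached to the vertices, with Fourier coefficients that are local functions of the weights (see section \ref{sec:local}). The only source of integrality is that a finite ferromagnet has an integer number of zeros in any arc. A Penrose tiling has no periodic approximants without defects, so we replace tori by flat surfaces of higher genus. The conical points of such a surface create zeros inside the gap, and we cancel their contribution exactly by means of a branched covering (see section \ref{sec:main}).

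Several ingredients have precedents. The magnetization is treated as a Herglotz function in \cite{CJN}. Local measures with local moments are used for the matching polynomial in \cite{ACH}. Collared tiles come from \cite{AP}, and the interpretation of balanced tile counts as cycles and surfaces comes from \cite{BBG,CGG}. The comparison of tori of different sizes is familiar from commensurability arguments for quantum lattice systems \cite{Oshikawa}.

We write $\widehat\nu(q)=\int_\T\zeta^{-q}\,d\nu(\zeta)$. The symbol $B(x,R)$ stands for the ball of radius $R$ in the graph metric, regarded as a weighted graph rooted at $x$. Positive constants $c$ and $C$ may change from line to line.

\section{Preliminaries}

Here we record what is needed about measures on the circle and about substitution tilings.

\subsection{The Herglotz transform of a measure}

\begin{prop}$($See, e.g., \cite[Section 1.3]{Simon}.$)$\label{prop:H}
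If $m$ is holomorphic in the unit disc, $\operatorname{Re}m\geq0$, and $m(0)=1$, then there is a unique probability measure $\nu$ on $\T$ such that
\[
m(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)=1+2\sum_{q\geq1}\widehat\nu(q)z^q.
\]
Moreover, $\nu(\{\zeta\})=\lim_{r\uparrow1}\frac{1-r}{2}\,m(r\zeta)$.
\end{prop}

\begin{lemma}\label{lem:smooth}
Let $\nu$ be a signed measure on $\T$ with $\widehat\nu(q)=0$ for $|q|\leq R$. Then, for every integer $s\geq1$ and every smooth $f$,
\[
\Big|\int f\,d\nu\Big|\leq C_s\|\nu\|\,\|f\|_{C^{s+1}}(1+R)^{-s}.
\]
\end{lemma}

\begin{proof}
Expand $f$ in its Fourier series, and use $|\widehat\nu(q)|\leq\|\nu\|$ and $|\widehat f(q)|\leq\|f\|_{C^{s+1}}|q|^{-s-1}$.
\end{proof}

For an interval $I'=[a,a']\subset(0,\pi)$, let $f_{I'}$ be a smooth even function equal to $\frac12$ on $[0,a]$ and to $0$ on $[a',\pi]$. We obtain it by rescaling a fixed profile, so its derivatives are bounded in terms of $a'-a$. If $\nu$ is an even measure with $\nu(I')=0$, then $\int f_{I'}\,d\nu=\frac12\nu([-a,a])$. The polynomial \eqref{eq:Z} has positive coefficients, so $\nu_\La$ is even and has no mass at $z=1$. Hence,
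\begin{equation}\label{eq:int}
\nu_\La(I')=0\quad\text{implies}\quad\int f_{I'}\,d\nu_\La\in\Z.
\end{equation}

\subsection{Self-similar tilings}\label{sec:tilings}

Fix finitely many labelled convex polygons, whose translates are called tiles, and a number $\la>1$. A substitution $\sigma$ subdivides $\la P$ into tiles, for each of these polygons $P$. It acts on patches and on tilings, and $\sigma^k(P)$ is called a supertile of level $k$. We assume that $\sigma$ is primitive, that is, all supertiles of some level contain tiles of all kinds. The hull $\Omega$ consists of the tilings of $\R^2$ all of whose finite patches occur, up to translation, in supertiles. We assume that these tilings are edge-to-edge and have no periods, and we call them self-similar. The Penrose and Ammann--Beenker tilings are of this form after the usual cutting of tiles into triangles, which adds no vertices.

\begin{prop}$($See \cite{AP,Sol97,Sol98}.$)$\label{prop:til}
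\begin{enumerate}
\item Every finite patch of a tiling in $\Omega$ occurs with a positive frequency per unit area, which is the same in all tilings in $\Omega$.
\item The map $\sigma:\Omega\to\Omega$ is a bijection. The supertile of level $k$ containing a given tile is determined by the patch around that tile of a radius depending only on $k$.
\end{enumerate}
\end{prop}

We scale the plane so that there is one vertex per unit area. A cell is a vertex, a closed edge, or a tile. Its star $\St(\cdot)$ is the patch of all tiles that meet it, and its \emph{type} is the translation class of the cell together with its star. There are finitely many types, and the type of a cell determines the types of its faces. By the Lebesgue number lemma, there is $b>0$ such that
\begin{equation}\label{eq:b}
\text{the cells that meet a disc of radius $b$ have a common vertex.}
\end{equation}
In particular, the type of a tile determines the $b\la^k$-neighborhood of the corresponding supertile of level $k$.

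Let $\tau$ run over the types of tiles, and let $p_\tau>0$ be their frequencies. Let $M_{\tau'\tau}$ be the number of tiles of type $\tau'$ obtained by applying $\sigma$ to a tile of type $\tau$. The supertiles of level $k$ and type $\tau$ have frequency $\la^{-2k}p_\tau$, so
\begin{equation}\label{eq:M}
Mp=\la^2p.
\end{equation}
By Proposition \ref{prop:til} (2), $\la^{-2k}p_\tau$ is a sum of patch frequencies.

A real vector $u=(u_\tau)$ is \emph{balanced} if, when the tiles of type $\tau$ are counted with weight $u_\tau$, every type of edge receives the same total weight from its two sides. This is a system of linear equations with integer coefficients, and $p$ is a strictly positive solution. Therefore, the lattice $\Bal$ of balanced integer vectors is generated by its nonnegative elements, its real span contains $p$, and it is a direct summand of the lattice of all integer vectors.

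\section{Properties of local measures}\label{sec:local}

We now distribute the zeros of a ferromagnet among its vertices. For finite $\La$, let $Z(\z)$, $\z=(z_x)_{x\in\La}$, be the polynomial obtained from \eqref{eq:Z} by replacing $z^{|S|}$ with $\prod_{x\in S}z_x$.

\begin{prop}$($See \cite{LY}.$)$\label{prop:LY}
If $0\leq t_e\leq1$ for all $e$ and $|z_x|<1$ for all $x$, then $Z(\z)\neq0$.
\end{prop}

Write $Z=A_0+z_xA_1$, with $A_0$ and $A_1$ independent of $z_x$. In the open polydisc, $A_0\neq0$ and $|A_1|\leq|A_0|$ by Proposition \ref{prop:LY}. Thus, the local magnetization
\[
m_x(\z)=1-2z_x\frac{\partial_xZ(\z)}{Z(\z)}=\frac{A_0-z_xA_1}{A_0+z_xA_1}
\]
has positive real part there. The \emph{local measure} $\mu_x$ is the probability measure that Proposition \ref{prop:H} assigns to $m_x(z,\dots,z)$. It is even. Since $\sum_xm_x(z,\dots,z)=|\La|-2zZ_\La'(z)/Z_\La(z)$ is the Herglotz transform of $\nu_\La$,
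\begin{equation}\label{eq:sum}
\nu_\La=\sum_{x\in\La}\mu_x.
\end{equation}

\begin{lemma}\label{lem:local}
(i) The variables of every monomial in the Taylor series of $m_x-1$ form a connected set of vertices containing $x$.

(ii) If the degrees in $\La$ are at most $\Delta$, then $\widehat\mu_x(q)$ is a polynomial of degree at most $\Delta|q|$ in the weights of $B(x,|q|)$. This polynomial depends only on the underlying rooted graph of $B(x,|q|)$.
\end{lemma}

\begin{proof}
Set $z_y=0$ for $y$ outside a set $X$. Then $Z$ becomes a product over the connected components of $X$, and it involves only the edges that meet $X$. Hence, each monomial of $\log Z$ has a connected set of variables $X$, and its coefficient depends only on the edges that meet $X$. This proves (i). A monomial of degree $q$ in $m_x$ therefore has $X\subset B(x,q-1)$. Since $|\partial S|\leq\Delta|S|$, its coefficient has degree at most $\Delta q$ in the weights, which proves (ii).
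\end{proof}

For an infinite ferromagnet, we define $\mu_x$ as the weak limit of the local measures of the balls $B(x,R)$. The limit exists by Lemma \ref{lem:local} (ii), and that statement remains true for it.

By \eqref{eq:sum}, a single zero may contribute as little as $1/|\La|$ to each $\mu_x$. The next lemma shows that it is nevertheless detected by the low Fourier coefficients of some $\mu_x$. It replaces Shnol's classical argument on generalized eigenfunctions.

\begin{lemma}\label{lem:shnol}
Let $\La$ be finite and $Z_\La(\zeta)=0$. Then there is $x\in\La$ such that
\[
\int P\,d\mu_x\geq\frac{P(\zeta)}{|B(x,R)|}
\]
for every integer $R\geq1$ and every nonnegative trigonometric polynomial $P$ of degree at most $R$.
\end{lemma}

\begin{proof}
Suppose first that $\zeta$ is a simple zero. By Proposition \ref{prop:H},
\[
w_y:=\mu_y(\{\zeta\})=\frac{\partial_yZ(\zeta,\dots,\zeta)}{Z_\La'(\zeta)}.
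\]
These numbers are nonnegative and add up to $1$. Choose $x$ with the largest $w_x$, and put $B=B(x,R)$. Let $\widetilde Z(z)$ and $\widetilde m(z)$ be obtained from $Z$ and $m_x$ by setting $z_y=z$ for $y\in B$ and $z_y=\zeta$ for $y\notin B$. Then
\[
\widetilde Z(\zeta)=0,\qquad\widetilde Z'(\zeta)=Z_\La'(\zeta)\sum_{y\in B}w_y\neq0.
\]
Replace $\zeta$ by $r\zeta$ outside $B$ and let $r\uparrow1$. By Hurwitz's theorem, $\widetilde Z$ has no zeros in the disc, and it follows that $\widetilde m$ satisfies the assumptions of Proposition \ref{prop:H}. Its measure $\widetilde\mu$ has the atom
\[
\widetilde\mu(\{\zeta\})=\frac{w_x}{\sum_{y\in B}w_y}\geq\frac1{|B|}.
\]

By Lemma \ref{lem:local} (i), a monomial of $m_x$ that involves a variable outside $B$ has degree at least $R+1$ in the variables of $B$. Hence, with $z_y=z$ on $B$, the coefficients of $z,\dots,z^R$ in $m_x$ do not depend on the remaining variables near the origin. By analyticity, this holds on the whole polydisc. Thus, $\widetilde\mu$ and $\mu_x$ have the same Fourier coefficients for $|q|\leq R$, and $\int P\,d\mu_x=\int P\,d\widetilde\mu\geq P(\zeta)/|B|$.

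For a multiple zero, consider $Z^a(\z)=Z((a_yz_y)_y)$ with $a\in\T^\La$. The zeros of $Z^a(z,\dots,z)$ lie on $\T$, by Proposition \ref{prop:LY} and the symmetry $Z(\z)=Z((1/z_y)_y)\prod_yz_y$. The argument above applies to $Z^a$ without change. The discriminant of $Z^a(z,\dots,z)$ is a polynomial in $a$. It is not identically zero: if the $a_y$ are $\delta,\delta^2,\dots,\delta^{|\La|}$ and $\delta\downarrow0$, the coefficient of $z^j$ has exact order $\delta^{j(j+1)/2}$, so the zeros have distinct orders of magnitude. The zeros are therefore simple for a dense set of $a\in\T^\La$. It remains to let $a\to(1,\dots,1)$ along a sequence on which the vertex $x$ is constant.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $I'$ be a closed subinterval of an open interval $I\subset(0,\pi)$, and let $A,d>0$. There are $R$ and $\varepsilon>0$ with the following property. Suppose that for every vertex $x$ of a finite ferromagnet $\La$, we have $|B(x,R)|\leq AR^d$, and there is a probability measure $\mu'_x$ with
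\[
\mu'_x(I)=0,\qquad|\widehat\mu_x(q)-\widehat{\mu'_x}(q)|\leq\varepsilon\quad\text{for }|q|\leq R.
\]
Then $\nu_\La(I')=0$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance from $I'$ to the complement of $I$. Suppose that $\theta_0\in I'$ is a zero, and apply Lemma \ref{lem:shnol} to $P(\theta)=\cos^{2R}\frac{\theta-\theta_0}2$. The moduli of the Fourier coefficients of $P$ add up to $1$, so
\[
\frac1{AR^d}\leq\int P\,d\mu_x\leq\cos^{2R}\frac\delta2+\varepsilon.
\]
This is impossible if $R$ is large and then $\varepsilon$ is small.
\end{proof}

From now on, we work with the following ferromagnets and groups $\G\subset\R$.

\begin{hyp}\label{hyp}
One of the following holds.
\begin{enumerate}
\item\label{one} $\La$ is the graph of vertices and edges of a self-similar tiling of the plane, as in section \ref{sec:tilings}. For some $r_0$, the weight $t_e\in(0,1]$ depends only on the translation class of $e$ together with the tiles within distance $r_0$ of it. The group $\G$ is generated by the frequencies, per vertex, of the finite patches.

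\item\label{two} $\La=\Z^d$, with edges $\{x,x+e\}$ for $e$ in a finite set $E$ disjoint from $-E$, and
\[
t_{\{x,x+e\}}=g_e(\omega+x\alpha).
\]
Here $g_e:\R^n/\Z^n\to(0,1]$ are continuous, and $\alpha$ is a real $d\times n$ matrix such that $\Z^d\alpha$ is dense in $\R^n/\Z^n$. The group $\G$ is generated by $1$ and the minors of $\alpha$ of all orders.
\end{enumerate}
\end{hyp}

The value $t_e=1$ corresponds to an absent bond, so \eqref{one} includes the nearest neighbor models on the rhombic Penrose and Ammann--Beenker tilings. In each case, the same rule defines a ferromagnet for every tiling in $\Omega$, respectively for every $\omega$. We refer to these ferromagnets as the family of $\La$.

\begin{lemma}\label{lem:limit}
Assume Hypothesis \ref{hyp}, and let $\La_r$ be the part of $\La$ in the Euclidean ball of radius $r$. Then $|\La_r|^{-1}\nu_{\La_r}$ and $|\La_r|^{-1}\sum_{x\in\La_r}\mu_x$, where $\mu_x$ are the local measures of $\La$, converge weakly to the same measure $\mu$. If $I$ is a gap, then $\mu_x(I)=0$ for every vertex $x$ of every member of the family.
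\end{lemma}

\begin{proof}
By \eqref{eq:sum} and Lemma \ref{lem:local}, the $q$th Fourier coefficients of the two measures differ by $O(1/r)$. The number $\widehat\mu_x(q)$ is a function of a finite patch around $x$ in case \eqref{one}, and a continuous function of $\omega+x\alpha$ in case \eqref{two}. Its averages converge by Proposition \ref{prop:til} (1) and by Weyl's equidistribution theorem, respectively.

Let $h\geq0$ be smooth and supported in $I$. Suppose that $\int h\,d\mu_x>0$ at some vertex of some member of the family. By Lemmas \ref{lem:smooth} and \ref{lem:local}, this integral is then bounded away from zero on a set of vertices of $\La$ of positive density. This contradicts $\int h\,d\mu=0$.
\end{proof}

\section{The main result}\label{sec:main}

We can now state the gap labelling theorem. For $d=1$, the group in case \eqref{two} is \eqref{eq:1d}.

\begin{thm}\label{thm:main}
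Under Hypothesis \ref{hyp}, the label of every gap belongs to $\G$.
\end{thm}

Each of the two cases rests on a lemma. The first is geometric and requires some notation. Assume Hypothesis \ref{hyp} \eqref{one}. For every type $\tau$, fix a tile $P_\tau$ of this type in a tiling $T_\tau\in\Omega$. We call $\sigma^kT_\tau$ the model of the supertile $\sigma^kP_\tau$, and set
\[
\mu_{\tau,k}=\sum_{x\in\sigma^kP_\tau}\frac{\angle(x)}{2\pi}\,\mu_x.
\]
Here $x$ runs over the vertices in the closed supertile, $\angle(x)$ is the angle that the supertile occupies at $x$, and $\mu_x$ is computed in the model. The mass of $\mu_{\tau,k}$ is $O(\la^{2k})$, and $\mu_{\tau,k}$ vanishes on every gap by Lemma \ref{lem:limit}.

A \emph{tiled surface} $\Sigma$ is a closed surface made of finitely many tiles, each carrying a type. Their edges are glued in pairs by translations, so that glued edges have the same type and the two tiles lie on opposite sides. The vector $u(\Sigma)$ counting the tiles of each type is balanced, and every nonzero nonnegative vector in $\Bal$ is obtained in this way.

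All corners at a vertex $v$ of $\Sigma$ assign the same type to $v$. The tiles around $v$ cover the star of this type a whole number $\kappa_v$ of times. We call $v$ conical, of order $\kappa_v$, if $\kappa_v>1$. Adding up the angles of all tiles gives
\begin{equation}\label{eq:GB}
\sum_v(\kappa_v-1)=-\chi(\Sigma).
\end{equation}
Since $\Sigma$ is oriented, this sum is even, and every component of $\Sigma$ has genus at least $1$.

The type of an edge determines the supertiles on both of its sides, together with a neighborhood of their common boundary. Replacing the tiles of $\Sigma$ by supertiles therefore gives a tiled surface $\sigma^k\Sigma$, with $u(\sigma^k\Sigma)=M^ku(\Sigma)$ and with the same conical points. In particular, $M\Bal\subset\Bal$. For large $k$, the vertices and edges of $\sigma^k\Sigma$ form a simple graph, and the models assign weights to its edges consistently. Thus, $\sigma^k\Sigma$ is a finite ferromagnet.

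\begin{lemma}\label{lem:surf}
Assume Hypothesis \ref{hyp} \eqref{one}, and let $\Sigma$ be a tiled surface.

(i) If $I'$ is a closed subinterval of a gap, then $\nu_{\sigma^k\Sigma}(I')$ is bounded as $k\to\infty$.

(ii) There are tiled surfaces $\Sigma_0,\Sigma_1$, a positive integer $D$, and $c>0$ such that, for large $k$, the measures
\[
\nu_{\sigma^k\Sigma}-\nu_{\sigma^k\Sigma_1}+D\,\nu_{\sigma^k\Sigma_0}
\qquad\text{and}\qquad
\sum_\tau u_\tau(\Sigma)\,\mu_{\tau,k}
\]
have the same Fourier coefficients for $|q|\leq c\la^k$.
\end{lemma}

\begin{proof}
Decrease $b$ in \eqref{eq:b} so that the discs in $\Sigma$ of radius at most $b$ that avoid the conical points are embedded, and so that the $b$-neighborhoods of the conical points are embedded and disjoint. Consider a disc of the first kind and a tile containing its center. By \eqref{eq:b}, the corresponding planar disc lies in the star of a vertex of that tile. Since the tiles of $\Sigma$ around this vertex cover its star, the two discs are tiled in the same way. Likewise, the $b$-neighborhood of a conical point $v$ is the $\kappa_v$-fold branched cover of a disc in the star of $v$.

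For a vertex $x$ of $\sigma^k\Sigma$, let $d_x$ be its distance to the set of conical points. Let $\bar x$ be its copy in the model of any supertile containing it. After inflation by $\la^k$, the preceding paragraph gives, for large $k$,
\begin{equation}\label{eq:ball}
B(x,R)\cong B(\bar x,R)\quad\text{for}\quad R\leq c\min\{d_x,\la^k\}.
\end{equation}

(i) Let $h\geq0$ be smooth, supported in the gap, and equal to $1$ on $I'$. Then $\int h\,d\mu_{\bar x}=0$. By \eqref{eq:sum}, \eqref{eq:ball}, and Lemmas \ref{lem:smooth} and \ref{lem:local},
\[
\nu_{\sigma^k\Sigma}(I')\leq C\sum_x\big(1+\min\{d_x,\la^k\}\big)^{-3}.
\]
There are $O(\la^{2k})$ vertices, and $O(r^2)$ of them have $d_x\leq r$, for $r\geq1$. Hence, the sum is bounded.

(ii) Decrease $c$ if necessary, and let $|q|\leq c\la^k$. We compare the $q$th Fourier coefficients of $\nu_{\sigma^k\Sigma}$ and $\sum_\tau u_\tau(\Sigma)\mu_{\tau,k}$ vertex by vertex. A vertex with $d_x\geq b\la^k/2$ contributes equally to both, by \eqref{eq:ball} and because the angles at it add up to $2\pi$. For any other vertex, $B(x,|q|)$ lies in the $b\la^k$-neighborhood of a conical point $v$, and $B(\bar x,|q|)$ lies in the planar disc covered by this neighborhood. Both regions are determined by $k$, the type $[v]$ of $v$ in $\Sigma$, and $\kappa_v$. Consequently,
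\begin{equation}\label{eq:defect}
\widehat\nu_{\sigma^k\Sigma}(q)=\sum_\tau u_\tau(\Sigma)\,\widehat\mu_{\tau,k}(q)+\sum_{v\text{ conical}}\gamma_{k,q}([v],\kappa_v).
\end{equation}
For any finite collection of tiled surfaces, we can use the same $b$ and $c$, and then the function $\gamma_{k,q}$ is the same for all of them.

Let $v_1,\dots,v_s$ be the conical points of $\Sigma$, of orders $\kappa_1,\dots,\kappa_s$. By primitivity, for large $j$, every supertile of level $j$ contains at least $s$ copies of each vertex star in its interior. Let $\Sigma_0$ be a component of $\sigma^j\Sigma$. It has distinct non-conical vertices $v_1',\dots,v_s'$ with $[v_i']=[v_i]$.

Take $D\geq\max\{5,\kappa_1,\dots,\kappa_s\}$, and choose a cycle $\rho_i$ of length $\kappa_i$ in the symmetric group $S_D$, for each $i$. By \eqref{eq:GB}, the product $\rho_1\cdots\rho_s$ is even. Every even permutation of $D\geq5$ letters is a commutator \cite{Ore}, so
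\[
[\rho,\rho']\,\rho_1\cdots\rho_s=1\quad\text{for some }\rho,\rho'\in S_D.
\]
The genus of $\Sigma_0$ is at least $1$. We can therefore define a homomorphism from the fundamental group of $\Sigma_0\setminus\{v_1',\dots,v_s'\}$ to $S_D$ as follows. The standard loop around $v_i'$ goes to $\rho_i$, the generators of one handle go to $\rho$ and $\rho'$, and those of the other handles go to $1$.

Let $\Sigma_1$ be the associated $D$-sheeted branched covering of $\Sigma_0$, possibly disconnected, with the tiles and their types lifted from $\Sigma_0$. It is a tiled surface with $u(\Sigma_1)=D\,u(\Sigma_0)$. It has $D$ copies of each conical point of $\Sigma_0$, one point of type $[v_i]$ and order $\kappa_i$ over each $v_i'$, and no other conical points. Now add the identities \eqref{eq:defect} for $\Sigma$, $\Sigma_1$, and $\Sigma_0$ with the coefficients $1$, $-1$, and $D$. All terms $\gamma_{k,q}$ cancel, and (ii) follows.
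\end{proof}

The second lemma is arithmetic.

\begin{lemma}\label{lem:arith}
Let $F$ be a $C^1$ function on a neighborhood $U$ of a real $d\times n$ matrix $\alpha$. Suppose that
\[
\det L\cdot F(L^{-1}K)\in\Z
\]
whenever $L$ and $K$ are integer matrices of sizes $d\times d$ and $d\times n$, with $\det L\neq0$ and $L^{-1}K\in U$. Then $F(\alpha)$ is an integer combination of $1$ and the minors of $\alpha$.
\end{lemma}

\begin{proof}
For a real $d\times(d+n)$ matrix $X=(L,K)$ with $L^{-1}K\in U$, put $\Phi(X)=\det L\cdot F(L^{-1}K)$. The function $\Phi$ is $C^1$ on an open set, takes integer values at integer points, and satisfies
\begin{equation}\label{eq:cov}
\Phi(YX)=\det Y\cdot\Phi(X),\qquad Y\in GL_d(\R).
\end{equation}
Let $X_1,\dots,X_d$ be the rows of $X$, and let $\nabla_1$ be the gradient in $X_1$. If $X$ is an integer point and $y\in\Z^{d+n}$, then the integers
\begin{align*}
&\Phi(jX_1+y,X_2,\dots,X_d)-\Phi(jX_1,X_2,\dots,X_d)\\
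&\qquad=j\big(\Phi(X_1+y/j,X_2,\dots,X_d)-\Phi(X)\big)
\end{align*}
converge to $y\cdot\nabla_1\Phi(X)$ as $j\to\infty$. Thus, $\nabla_1\Phi(X)$ is an integer vector. By \eqref{eq:cov}, $\nabla_1\Phi$ is homogeneous of degree $0$ in $X_1$ and of degree $1$ in each of the other rows. Hence, if $X$ is rational and $l_i$ is a common denominator of the entries of $X_i$, then
\[
l_2\cdots l_d\,\nabla_1\Phi(X)\in\Z^{d+n}.
\]

Let $W$ be a product of small balls around the rows of $(1_d,\alpha)$, where $1_d$ is the identity matrix. For fixed rational $X_2,\dots,X_d$, the continuous function $\nabla_1\Phi$ takes values in a discrete set for all rational $X_1$. So it does not depend on $X_1$ within $W$. By continuity, this is true for all $X_2,\dots,X_d$. Since $\Phi=X_1\cdot\nabla_1\Phi$, the function $\Phi$ is linear in $X_1$ on $W$.

The same applies to each row, so $\Phi$ coincides on $W$ with a multilinear form $\Psi$. The identity \eqref{eq:cov} holds for $\Psi$ on an open set of pairs $(Y,X)$, and hence everywhere. Therefore, $\Psi$ is alternating, that is, a linear combination of the $d\times d$ minors of $X$. Its coefficients are mixed differences of $\Psi$ with a unit step in each row. They are integers, because $\Psi=\Phi$ on $jW$, and $jW$ contains a unit cube with integer vertices for large $j$. Finally, $F(\alpha)=\Psi(1_d,\alpha)$, and the $d\times d$ minors of $(1_d,\alpha)$ are, up to sign, $1$ and the minors of $\alpha$.
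\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ be a gap and $\theta\in I$. Fix a closed subinterval $I'\subset I$ of positive length, and put $f=f_{I'}$. Then $N(\theta)=\int f\,d\mu$.

{\it Step 1.} Suppose that Hypothesis \ref{hyp} \eqref{one} holds. Define linear functionals
\[
a_k(u)=\tfrac12\sum_\tau u_\tau\,\mu_{\tau,k}([-\theta,\theta]).
\]
We claim that
\begin{equation}\label{eq:near}
\operatorname{dist}(a_k(u),\Z)\to0\quad\text{as }k\to\infty,\quad\text{for every }u\in\Bal.
\end{equation}
It suffices to consider $u=u(\Sigma)$. Take $\Sigma_0$, $\Sigma_1$, and $D$ from Lemma \ref{lem:surf} (ii). By part (i) of that lemma, the ferromagnets $\sigma^k\Sigma$, $\sigma^k\Sigma_0$, and $\sigma^k\Sigma_1$ have a bounded number of zeros in $I'$. Hence, there are closed intervals $I_k\subset I'$, with lengths bounded below, that contain none of these zeros. By \eqref{eq:int},
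\[
\int f_{I_k}\,d\big(\nu_{\sigma^k\Sigma}-\nu_{\sigma^k\Sigma_1}+D\,\nu_{\sigma^k\Sigma_0}\big)\in\Z.
\]
On the other hand, $a_k(u)=\sum_\tau u_\tau\int f_{I_k}\,d\mu_{\tau,k}$. All these measures have mass $O(\la^{2k})$, and the functions $f_{I_k}$ are bounded in $C^4$. By Lemma \ref{lem:surf} (ii) and Lemma \ref{lem:smooth} with $s=3$, the two expressions differ by $O(\la^{-k})$. This proves \eqref{eq:near}.

{\it Step 2.} Decompose a supertile of level $k+1$, and then the whole tiling, into supertiles of level $k$. The type of each of these determines its $b\la^k$-neighborhood, and the angles at a vertex add up. By Lemmas \ref{lem:local} and \ref{lem:limit}, we obtain, for large $k$ and $|q|\leq c\la^k$,
\[
\widehat\mu_{\tau,k+1}(q)=\sum_{\tau'}M_{\tau'\tau}\,\widehat\mu_{\tau',k}(q),\qquad
\widehat\mu(q)=\la^{-2k}\sum_\tau p_\tau\,\widehat\mu_{\tau,k}(q).
\]
Lemma \ref{lem:smooth}, applied to $f$, then gives
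\begin{equation}\label{eq:rec}
a_{k+1}(u)-a_k(Mu)\to0\quad\text{for every }u,\qquad\la^{-2k}a_k(p)\to N(\theta).
\end{equation}

Fix a basis of $\Bal$. Let $\ell_k:\Bal\to\Z$ be the homomorphism whose value on each basis vector $u$ is an integer nearest to $a_k(u)$, and extend it linearly to the real span of $\Bal$. By \eqref{eq:near}, $a_k-\ell_k\to0$ on this span. By \eqref{eq:rec}, the integers $\ell_{k+1}(u)-\ell_k(Mu)$ tend to zero for $u\in\Bal$. Thus, $\ell_{k+1}=\ell_k\circ M$ for all $k\geq k_0$, with some $k_0$. Together with \eqref{eq:M} and \eqref{eq:rec}, this yields
\[
N(\theta)=\lim_{k\to\infty}\la^{-2k}\ell_{k_0}(M^{k-k_0}p)=\la^{-2k_0}\ell_{k_0}(p).
\]
Since $\Bal$ is a direct summand, $\ell_{k_0}$ is the restriction of a linear form with integer coefficients. Hence,
\begin{equation}\label{eq:label}
N(\theta)\in\sum_\tau\Z\,\la^{-2k_0}p_\tau\subset\G,
\end{equation}
which settles case \eqref{one}.

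{\it Step 3.} Suppose that Hypothesis \ref{hyp} \eqref{two} holds. Consider an arbitrary real $d\times n$ matrix $\alpha'$ and continuous functions $g'=(g'_e)$ with values in $(0,1]$. Let $\mu_x^{\alpha',g',\omega}$ be the local measures for the weights $g'_e(\omega+x\alpha')$, and put
\[
F(\alpha',g')=\int_{\R^n/\Z^n}\int f\,d\mu_0^{\alpha',g',\omega}\,d\omega.
\]
By Lemma \ref{lem:local}, $F$ is continuous, with the uniform norm on $g'$. By Lemma \ref{lem:limit}, $F(\alpha,g)=N(\theta)$ and $\mu_0^{\alpha,g,\omega}(I)=0$ for all $\omega$.

Take $R$ and $\varepsilon$ from Lemma \ref{lem:stable}, with $A$ determined by the edge set $E$. There are a neighborhood $U$ of $\alpha$ and a convex neighborhood $V$ of $g$ such that
\begin{equation}\label{eq:close}
\big|\widehat\mu_0^{\,\alpha',g',\omega}(q)-\widehat\mu_0^{\,\alpha,g,\omega}(q)\big|\leq\varepsilon
\end{equation}
for all $\alpha'\in U$, $g'\in V$, $\omega$, and $|q|\leq R$.

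Let $g'\in V$ and $\alpha'=L^{-1}K\in U$, with integer matrices $L$ and $K$. The weights are then periodic under $\Z^dL$. For large $j$, they define a finite ferromagnet $\La^{(j)}$ on $\Z^d/j\Z^dL$, whose balls of radius $cj$ are those of the infinite one. By \eqref{eq:close} and Lemma \ref{lem:stable}, $\La^{(j)}$ has no zeros in $I'$. By \eqref{eq:int}, \eqref{eq:sum}, and Lemma \ref{lem:smooth} with $s=d+1$,
\[
\operatorname{dist}\big(j^dH(\omega),\Z\big)\to0,\qquad\text{where}\quad
H(\omega)=\sum_{x\in\Z^d/\Z^dL}\int f\,d\mu_x^{\alpha',g',\omega}.
\]
Taking the $d$th difference in $j$ shows that $d!\,H(\omega)\in\Z$. Taking $j\equiv1\pmod{d!}$ then shows that $H(\omega)\in\Z$. Being continuous, $H$ is constant, and its mean is $|\det L|\,F(\alpha',g')$. Therefore,
\begin{equation}\label{eq:rat}
\det L\cdot F(L^{-1}K,g')\in\Z.
\end{equation}

{\it Step 4.} Let $g'\in V$ be smooth. By Lemma \ref{lem:local}, $\widehat\mu_0(q)$ is a polynomial of degree $O(|q|)$ in $O(|q|^d)$ weights. It is bounded by $1$ when these weights range over $[0,1]$, so by Markov's inequality its partial derivatives are $O(q^2)$. The weights involved have derivatives $O(|q|)$ with respect to $\alpha'$. Hence, the derivatives of $\widehat\mu_0^{\,\alpha',g',\omega}(q)$ in $\alpha'$ are $O(|q|^{d+3})$, uniformly in $\alpha'$ and $\omega$. Since $f$ is smooth, $F(\cdot,g')$ is $C^1$. By \eqref{eq:rat} and Lemma \ref{lem:arith}, $F(\alpha,g')\in\G$.

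The smooth elements of $V$ form a dense convex subset of $V$. On this subset, the continuous function $F(\alpha,\cdot)$ takes values in the countable group $\G$, so it is constant. Consequently, $N(\theta)=F(\alpha,g)\in\G$.
\end{proof}

\begin{remark}\label{rem:1}
In case \eqref{one}, no smaller group contains the labels for all choices of weights. Since the tiling has no periods, $\G$ is generated by the frequencies of patches whose occurrences are far apart. Put $t_e=t<1$ on one chosen edge in each occurrence of such a patch, and $t_e=1$ elsewhere. The partition functions are then products of the factors $1+2tz+z^2$ and $1+z$. The interval $(\arccos(-t),\pi)$ is a gap, and its label is the frequency of the patch.

The vector $p$ is the Perron eigenvector of the primitive integer matrix $M$, normalized by a rational linear condition, since a tile with $s$ sides accounts for $(s-2)/2$ vertices. By \eqref{eq:label}, all labels lie in $\Q(\la^2)$. In particular, at every temperature they lie in $\Q(\sqrt5)$ for the Penrose tiling and in $\Q(\sqrt2)$ for the Ammann--Beenker tiling.
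\end{remark}

\begin{remark}\label{rem:2}
In case \eqref{two}, the entries of $\alpha$ do not suffice. Let $n=d$, let $E$ be the standard basis, and let $\alpha$ be invertible. Take a continuous $\varphi\geq0$ on $\R^d$ that equals a constant $\varphi_0$ on the ball of radius $r$ and vanishes outside the ball of radius $r+1$. Put
\[
g_e(\omega)=\exp\Big(-\sum_{y\in\Z^d}\varphi\big((\omega-y)\alpha^{-1}+e/2\big)\Big).
\]
If $\|\alpha\|$ is small in terms of $r$, the ferromagnet splits into isolated vertices and finite clusters, and the clusters have density $|\det\alpha|$. Let $v$ be the volume of the ball of radius $r$. If $r$ and then $\varphi_0$ are large, the sum \eqref{eq:Z} for a cluster is dominated by the sets $S$ with $|S|/v$ close to $0$ or to $1$. Thus, $Z(e^{is/v})/Z(1)$ is uniformly close to $(1+e^{is})/2$ for complex $|s|\leq3\pi$. By Rouch\'e's theorem, each cluster has exactly one zero with $0<\theta\leq5\pi/(2v)$, and this zero is close to $\pi/v$. Hence, $2\pi/v$ lies in a gap with label $|\det\alpha|$.
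\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not cover general planar tilings of finite local complexity, or self-similar tilings in dimension $d\geq3$. In the latter case, the singular set of the glued space has dimension $d-2$, and the proof of Lemma \ref{lem:surf} (i) no longer bounds the number of zeros in the gap.
\end{remark}

\end{document}
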